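\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\heq}{h_{\mathrm{eq}}}
\newcommand{\veq}{v_{\mathrm{eq}}}
\newcommand{\he}[1]{h_{\mathrm{eq},#1}}
\newcommand{\ve}[1]{v_{\mathrm{eq},#1}}
\newcommand{\Aeq}{A_{\mathrm{eq}}}
\newcommand{\Ueq}{U_{\mathrm{eq}}}
\newcommand{\D}{\mathcal{D}_0}
\newcommand{\MF}{\mathcal{M}^q_F(E)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\Large\bf A short proof of the Fleming-Viot limit for a spatial population with fast density regulation}
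\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a population of order $N$ individuals, of $q$ types, that migrate slowly in a compact space while fast births and deaths push the population density to a stable equilibrium. Gupta (2012) proved that the population converges to a Fleming-Viot process as $N\to\infty$, also in the presence of weak selection, offspring dispersal or immigration. His proof uses Katzenberger's theorem on large drifts and a global solution to a degenerate system of partial differential equations. We prove the full theorem without either. We weight the types by a normalized affine function of the density, whose slope solves one linear matrix equation. The resulting error in the drift is cubic in the distance from equilibrium, and one application of It\^o's formula to the cube of a norm shows that it vanishes. The rates no longer need to be analytic.
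\end{abstract}

\noindent Keywords: Fleming-Viot process; density dependence; timescale separation; perturbed test function; Lyapunov function\\
\noindent Mathematical Subject Classification (2020): 60J68; 60J85; 60F17

\section{Introduction}

When birth and death rates respond to the size of a population, that size tends to settle near an equilibrium. Births and deaths then nearly balance, and their main effect is to replace some individuals by the offspring of others. The classical models of population genetics impose such a balance exactly, and their large population limit is the Fleming-Viot process (see Ethier and Kurtz \cite{EK93}). One expects the same limit when the balance is produced by the dynamics.

Gupta \cite{G} proved this in considerable generality. In his models, individuals of $q$ types live in a compact metric space $E$ and have mass $1/N$ each. They are described by measures $\mu_1,\dots,\mu_q$, whose total masses form the \emph{density} $h\in\R^q_+$. Births and deaths occur at density-dependent rates of order $N$ per individual. Migration, selection, offspring dispersal and immigration have effects of order $1$. His theorem says that after a short initial phase the density is frozen at its equilibrium, all the types share one spatial distribution, and this distribution is a Fleming-Viot process.

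The obstacle is that each $\mu_i$ has a drift of order $N$. The proof in \cite{G} overcomes it in two stages. First, a theorem of Katzenberger \cite{kat} shows that the population stays close to equilibrium. Second, the large drift is cancelled by passing to a mixture $\sum_i\Lambda_i(h)\mu_i$. Exact cancellation requires $\Lambda$ to solve a system of partial differential equations that degenerates at the equilibrium. For analytic rates, a local solution is built as a power series, the series is shown to converge, and the solution is extended along the flow to the whole region of attraction.

We keep Gupta's idea of a mixture, but we do not cancel the drift exactly. The population typically lies at distance $N^{-1/2}$ from equilibrium, so a drift of size $N$ times the \emph{cube} of that distance is harmless. A normalized \emph{affine} weight achieves this accuracy, and its jumps can be computed exactly. The cube of a suitable norm is also a Lyapunov function. A single inequality therefore keeps the population near equilibrium and disposes of the remaining drift. The weights are needed only near the equilibrium, since the law of large numbers takes care of the initial phase. Apart from uniqueness for the limiting martingale problem, we use only textbook facts on matrices, differential equations and martingales. No result of \cite{G} or \cite{kat} is used.

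The ingredients have clear antecedents. Our matrix equation is the first step of the power series recursion in \cite{G}; our point is that the later steps can be omitted. Parsons and Rogers \cite{PR} use a matrix equation of the same kind to compute the coefficients of Katzenberger's limit, and rely on \cite{kat} for the convergence. Correcting a test function so as to cancel a large term is the perturbed test function method (see Kushner \cite{Kushner}), and Lyapunov functions also underlie \cite{kat}. Tough \cite{Tough} uses a weighted empirical measure to handle large drifts in a different particle system with a Fleming-Viot limit.

Several later papers prove related limit theorems. Fleming-Viot limits for logistic populations appear in Billiard et al.\ \cite{BFMT} and Forien \cite{Forien}. Single-type genealogies are treated by a lookdown construction in \cite{GN} and by moments in \cite{AFS}. Dai Pra and Kern \cite{DPK} apply Katzenberger's theorem to a two-type logistic model, and Forien et al.\ \cite{FSTT} study the genetic drift of neutral fractions in structured populations. To our knowledge, none of these gives another proof of the multi-type spatial theorem of \cite{G}.

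Section \ref{sec:model} sets up the model and states the results. Section \ref{sec:app} revisits the two applications of \cite{G}. Section \ref{sec:proofs} contains the proofs, except for two deterministic lemmas that are placed in the appendix.

\section*{Notation}

The Euclidean norm and inner product are $|\cdot|$ and $x\cdot y$, the unit vectors of $\R^q$ are $e_1,\dots,e_q$, and the indices $i,j$ run over $\{1,\dots,q\}$. A matrix is \emph{stable} if its spectrum lies in the open left half-plane.

We write $\mathcal{P}(E)$ for the probability measures on $E$ and $\MF$ for the $q$-tuples of finite positive measures, both with the weak topology. The integral of $f$ against a measure $\nu$ is $\la f,\nu\ra$, and $\Cov_\nu(f,g)=\la fg,\nu\ra-\la f,\nu\ra\la g,\nu\ra$. An element $\mu\in\MF$ is treated as a column vector. Thus $\la f,\mu\ra\in\R^q$, $c\cdot\mu=\sum_ic_i\mu_i$, and matrices act on $\mu$ from the left. The density of $\mu$ is always denoted by $h=\la1,\mu\ra$.

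The Skorohod space of paths in $S$ is $D_S[0,\infty)$, and $\Rightarrow$ means convergence in distribution. A sequence of processes is \emph{$C$-tight} if it is tight and all its limit points are continuous. For a martingale $M$, the optional and predictable quadratic variations are $[M]$ and $\la M\ra$, summed over components if $M$ is a vector.

\section{Model description and the main result}\label{sec:model}

Let $E$ be a compact metric space. The state of the population is $\mu\in\MF$, where $\mu_i$ has an atom of mass $1/N$ at the location of each individual of type $i$.

\subsection{The migration mechanism}

Individuals move independently. Those of type $i$ follow a Feller process on $E$ with generator $B_i$, so that $B_i1=0$. We fix a dense subalgebra $\D$ of $C(E)$ that contains the constants and lies in the domain of every $B_i$.

\subsection{The density regulation mechanism}

Let $\beta_{ij},\rho_i:\R^q_+\to\R_+$ be locally Lipschitz, with the $\beta_{ij}$ bounded. Define a matrix $A(h)$ and a vector field $\theta$ by
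\[
A_{ij}(h)=\beta_{ji}(h)-\rho_i(h)1_{\{i=j\}},\qquad \theta(h)=A(h)h .
\]

\begin{assumption}\label{ass:eq}
There is a nonzero $\heq\in\R^q_+$ with the following properties.
\begin{itemize}
\item[(A)] $\theta(\heq)=0$.
\item[(B)] The $\beta_{ij}$ and $\rho_i$ are $C^2$ near $\heq$, and the Jacobian matrix $J$ of $\theta$ at $\heq$ is stable.
\item[(C)] The matrix $\Aeq=A(\heq)$ is irreducible.
\end{itemize}
\end{assumption}

By Lemma \ref{lem:PF}, $\heq$ has positive components and there is a unique positive vector $\veq$ with $\Aeq^T\veq=0$ and $\veq\cdot\heq=1$. We set $\Pi=\heq\veq^T$.

For $h\in\R_+^q$ define the flow $\psi(h,s)$ and the matrix $\Phi(h,s)$ by
\[
\partial_s\psi=\theta(\psi),\quad\psi(h,0)=h,\qquad\qquad
\partial_s\Phi=A(\psi)\Phi,\quad\Phi(h,0)=I .
\]
The flow stays in $\R^q_+$ and exists for all $s\ge0$, because the $\beta_{ij}$ are nonnegative and bounded. Let $\Ueq$ be the set of $h$ for which $\psi(h,s)\to\heq$ as $s\to\infty$. If $\mu$ has density $h\in\Ueq$, then by Lemma \ref{lem:flow} there is a probability measure $\Gamma(\mu)$ such that
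\begin{equation}\label{eq:Gamma}
\lim_{s\to\infty}\Phi(h,s)\mu=\heq\,\Gamma(\mu).
\end{equation}

\subsection{The mathematical model}

We include all the mechanisms of \cite{G} in one model. Let $b_{ij},d_i:E\times\R^q_+\to\R_+$ be bounded and continuous. Let $\kappa_i:\R^q_+\to\R_+$ be continuous with at most linear growth, and let $\Theta_i\in\mathcal{P}(E)$. Let $p^N_{ij}:E\to[0,1]$ be measurable and let $\vartheta^N_{ij}$ be probability kernels on $E$. Besides migration, the following events occur when the density is $h$.
\begin{itemize}
\item An individual of type $i$ at $x$ produces one of type $j$ at rate $N\beta_{ij}(h)$. With probability $p^N_{ij}(x)$ the offspring's location is drawn from $\vartheta^N_{ij}(x,\cdot)$, and otherwise it is $x$.
\item The same individual produces one of type $j$ at $x$ at the additional rate $b_{ij}(x,h)$.
\item It dies at rate $N\rho_i(h)+d_i(x,h)$.
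\item Immigrants of type $i$ arrive at rate $N\kappa_i(h)$, at locations drawn from $\Theta_i$.
\end{itemize}

\begin{assumption}\label{ass:disp}
For each $f\in\D$, the functions
\[
C^N_{ij}f(x)=Np^N_{ij}(x)\int_E\big(f(y)-f(x)\big)\vartheta^N_{ij}(x,dy)
\]
converge uniformly, as $N\to\infty$, to a function $C_{ij}f\in C(E)$.
\end{assumption}

For fixed $N$, individuals are added at a rate that is at most linear in their number, so there is no explosion. We denote the resulting Markov process by $\mu^N$ and its density by $h^N$. In state $\mu$, individuals of type $j$ appear in $dx$ at rate $N^2\lambda^+_j(dx)$ and disappear from $dx$ at rate $N^2\lambda^-_j(dx)$, where the positive measures $\lambda_j^\pm$ are given by
\begin{equation}\label{eq:lambda}
\begin{aligned}
\la f,\lambda^+_j\ra&=\sum_i\beta_{ij}(h)\la f,\mu_i\ra
+\frac1N\Big(\sum_i\big\la\beta_{ij}(h)C^N_{ij}f+b_{ij}(\cdot,h)f,\mu_i\big\ra+\kappa_j(h)\la f,\Theta_j\ra\Big),\\
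\la f,\lambda^-_j\ra&=\rho_j(h)\la f,\mu_j\ra+\frac1N\la d_j(\cdot,h)f,\mu_j\ra .
\end{aligned}
\end{equation}
If $\mathbf{B}^N$ is the generator of the independent motions, then $\mu^N$ has generator
\begin{equation}\label{eq:gen}
\mathbf{A}^NF(\mu)=\mathbf{B}^NF(\mu)+N^2\sum_{j,\pm}\la\Delta^\pm_jF,\lambda^\pm_j\ra,
\qquad \Delta_j^\pm F(x)=F\Big(\mu\pm\frac{e_j\delta_x}{N}\Big)-F(\mu).
\end{equation}
This is the process that \cite{G} specifies through the martingale problem for its generator. The basic model there is the case $b=d=p^N=\kappa=0$. The three extensions switch on $(b,d)$, $p^N$ and $\kappa$ respectively.

\subsection{The main results}

The equilibrium states are those of the form $\heq\nu$ with $\nu\in\mathcal{P}(E)$. The first proposition says that the population reaches one of them quickly.

\begin{proposition}\label{prop:initial}
Suppose that $\mu^N(0)\Rightarrow\mu(0)$, where the density of $\mu(0)$ lies in $\Ueq$ a.s. Let $t_N>0$ satisfy $Nt_N\to\infty$. Then there are deterministic times $s_N\in[0,t_N]$ such that $\mu^N(s_N)\Rightarrow\heq\Gamma(\mu(0))$.
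\end{proposition}

The second says that it then remains near the set of such states. For $f\in\D$ we measure the deviation by
\[
z_f(\mu)=\big(h-\heq,\ (I-\Pi)\la f,\mu\ra\big)\in\R^{2q},
\]
which vanishes at every equilibrium state.

\begin{proposition}\label{prop:cubic}
Suppose that $\mu^N(0)\Rightarrow\heq\nu_0$ for a random $\nu_0\in\mathcal{P}(E)$. Then for all $f\in\D$ and $T>0$,
\[
\sup_{t\le T}|z_f(\mu^N(t))|+N\int_0^T|z_f(\mu^N(t))|^3\,dt\ \Rightarrow\ 0 .
\]
\end{proposition}

The limit has mutation operator $G$, selection intensity $\alpha$ and sampling rate $2\gamma$, where for $f\in\D$
\begin{align*}
Gf&=\sum_j\ve{j}\Big(\he{j}B_jf+\sum_i\he{i}\beta_{ij}(\heq)C_{ij}f+\kappa_j(\heq)\big(\la f,\Theta_j\ra-f\big)\Big),\\
\alpha&=\sum_j\ve{j}\Big(\sum_i\he{i}b_{ij}(\cdot,\heq)-\he{j}d_j(\cdot,\heq)\Big),
\qquad
\gamma=\sum_j\ve{j}^2\he{j}\rho_j(\heq).
\end{align*}
Lemma \ref{lem:PF} shows that $\gamma>0$. For $F(\nu)=\prod_{k=1}^m\la f_k,\nu\ra$ with $f_1,\dots,f_m\in\D$, let
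\[
\mathbf{A}F(\nu)=\sum_k\big(\la Gf_k,\nu\ra+\Cov_\nu(\alpha,f_k)\big)\prod_{n\ne k}\la f_n,\nu\ra
+\gamma\sum_{k\ne l}\Cov_\nu(f_k,f_l)\prod_{n\ne k,l}\la f_n,\nu\ra .
\]
In the four models of \cite{G}, this reduces to the operators called $\mathbf{A}_0,\dots,\mathbf{A}_3$ there. As in \cite{G}, we assume that (the closure of) $G$ generates a Feller semigroup on $C(E)$. Under this assumption the martingale problem for $\mathbf{A}$ has, for each initial law, a solution with continuous paths in $\mathcal{P}(E)$ that is unique in law \cite[Theorem 3.2]{EK93}. It is the \emph{Fleming-Viot process} with generator $\mathbf{A}$.

\begin{theorem}[Gupta \cite{G}]\label{thm:main}
Suppose that $\mu^N(0)\Rightarrow\mu(0)$, where the density of $\mu(0)$ lies in $\Ueq$ a.s. Let $t_N>0$ satisfy $t_N\to0$ and $Nt_N\to\infty$. Then
\[
\mu^N(\cdot+t_N)\Rightarrow\heq\,\nu\quad\text{in }D_{\MF}[0,\infty),
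\]
where $\nu$ is the Fleming-Viot process with generator $\mathbf{A}$ and $\nu(0)$ has the law of $\Gamma(\mu(0))$.
\end{theorem}

\begin{remark}
Our hypotheses are weaker than those of \cite{G}, where $\beta_{ij}$ and $\rho_i$ are $C^2$ everywhere and analytic at $\heq$. The initial law is the same. Indeed, it is described in \cite{G} through the map $\mu\mapsto\Lambda^*(h)\cdot\mu$, where $\Lambda^*$ solves
\begin{equation}\label{eq:pde}
A(h)^T\Lambda^*(h)+D\Lambda^*(h)\,\theta(h)=0\ \text{ on }\Ueq,\qquad\Lambda^*(\heq)=\veq .
\end{equation}
For any such solution, $\Lambda^*(\psi(h,s))\cdot\Phi(h,s)\mu$ has derivative zero in $s$. Comparing $s=0$ with $s\to\infty$ gives $\Lambda^*(h)\cdot\mu=\Gamma(\mu)$. Our proof does not need the existence of $\Lambda^*$.
\end{remark}

\section{Applications}\label{sec:app}

Both examples of \cite{G} have $q=1$, so that $\veq=1/\heq$ and $\Gamma(\mu)=\mu/h$.

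In the \emph{logistic model} the birth rate is a constant $\beta>0$ and the death rate is $\rho h$ with $\rho>0$. Then $\heq=\beta/\rho$, $J=-\beta$, $\Ueq=(0,\infty)$ and $\gamma=\rho$.

In the model of \emph{cell polarity}, $h$ is the fraction of molecules that lie on the membrane. The rates are $\beta(h)=k_{\rm fb}(1-h)^+$, $\rho(h)=k_{\rm off}$ and $\kappa(h)=k_{\rm on}(1-h)^+$, with $0<k_{\rm off}<k_{\rm fb}$. Our hypotheses allow the corner of $\beta$ at $h=1$. We obtain
\[
\heq=1-\frac{k_{\rm off}}{k_{\rm fb}},\qquad\gamma=\frac{k_{\rm off}}{\heq},\qquad
Gf=B_1f+k_{\rm on}\frac{1-\heq}{\heq}\big(\la f,\Theta_1\ra-f\big).
\]

\section{Proofs}\label{sec:proofs}

Constants, including those implied by $O(\cdot)$, may depend on the model, on the test function $f$ and on an upper bound for $|h|$. They do not depend on $N$, or on the state in any other way.

\subsection{Drifts and quadratic variations}

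We use only observables $\phi(\mu)=c(h)\cdot\la f,\mu\ra$, with $f\in\D$ and $c:\R^q_+\to\R^q$ bounded. The process $\phi(\mu^N(t))-\phi(\mu^N(0))-\int_0^t\mathbf{A}^N\phi(\mu^N(s))ds$ is a local martingale. Its predictable quadratic variation grows at rate $\mathbf{Q}^N\phi=\mathbf{A}^N\phi^2-2\phi\mathbf{A}^N\phi$. Since migration does not change $h$, \eqref{eq:gen} gives
\begin{align}
\mathbf{A}^N\phi&=\sum_jc_j(h)\la B_jf,\mu_j\ra+N^2\sum_{j,\pm}\la\Delta_j^\pm\phi,\lambda_j^\pm\ra,\label{eq:drift}\\
\mathbf{Q}^N\phi&=\frac1N\sum_jc_j(h)^2\la B_jf^2-2fB_jf,\mu_j\ra+N^2\sum_{j,\pm}\la(\Delta_j^\pm\phi)^2,\lambda_j^\pm\ra.\label{eq:var}
\end{align}
We collect the slow mechanisms in the vector $a^N_f=a^N_f(\mu)$ with components
\[
a^N_{f,j}=\la B_jf-d_j(\cdot,h)f,\mu_j\ra+\sum_i\big\la\beta_{ij}(h)C^N_{ij}f+b_{ij}(\cdot,h)f,\mu_i\big\ra+\kappa_j(h)\la f,\Theta_j\ra .
\]
It is $O(1)$ by Assumption \ref{ass:disp}, and \eqref{eq:lambda} yields
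\begin{equation}\label{eq:balance}
\la B_jf,\mu_j\ra+N\la f,\lambda_j^+-\lambda_j^-\ra=\big(NA(h)\la f,\mu\ra+a^N_f\big)_j .
\end{equation}
Take $c=e_1,\dots,e_q$. As long as $h^N$ stays in a bounded set, $X=\la f,\mu^N\ra$ satisfies
\begin{equation}\label{eq:sde}
dX=\big(NA(h^N)X+O(1)\big)dt+dM,\qquad d\la M\ra=O(1)\,dt,
\end{equation}
for a martingale $M$. The jumps of $M$ are $O(1/N)$, because almost surely only one individual is added, is removed or jumps at any time. The choice $f=1$ gives the equation for $h^N$.

\subsection{Reaching and remaining near equilibrium}

\begin{proof}[Proof of Proposition \ref{prop:initial}]
We begin with the usual argument for the law of large numbers (compare \cite[Theorem 11.2.1]{EK}). Fix $f\in\D$ and $k\in\N$. By \eqref{eq:sde}, the process $\xi^N(s)=(h^N(s/N),X(s/N))$ satisfies
\[
\xi^N(s)=\xi^N(0)+\int_0^s\Psi(\xi^N(r))\,dr+\varepsilon^N(s),\qquad\Psi(h,x)=(A(h)h,A(h)x).
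\]
While $h^N$ is bounded, $\varepsilon^N$ is the sum of a term $O(s/N)$ and a martingale with predictable quadratic variation $O(s/N)$. The solution without $\varepsilon^N$ is
\[
\bar\xi^N(s)=\big(\psi(h^N(0),s),\ \Phi(h^N(0),s)X(0)\big).
\]
On the event $\{|h^N(0)|\le R\}$ it is bounded on $[0,k]$ by a constant $R'$. Work on this event, and stop at time $k$ or when $|\xi^N|$ reaches $R'+1$. Up to this time $\sup|\varepsilon^N|\Rightarrow0$ by Doob's inequality. Hence $\sup|\xi^N-\bar\xi^N|\Rightarrow0$ by Gronwall's inequality, as $\Psi$ is locally Lipschitz. In particular the probability of stopping before $k$ tends to $0$. Since $h^N(0)$ is tight, letting $R\to\infty$ gives
\[
\la f,\mu^N(k/N)\ra-\big\la f,\Phi(h^N(0),k)\mu^N(0)\big\ra\Rightarrow0 .
\]
Now $\D$ is dense and $\Phi(\cdot,k)$ is continuous, so $\mu^N(k/N)\Rightarrow\Phi(h(0),k)\mu(0)$ for every $k$. By \eqref{eq:Gamma} these limits converge a.s.\ to $\heq\Gamma(\mu(0))$ as $k\to\infty$. Convergence in distribution is metrizable, so we can choose $k_N\to\infty$ slowly enough that $k_N\le Nt_N$ and $\mu^N(k_N/N)\Rightarrow\heq\Gamma(\mu(0))$. Take $s_N=k_N/N$.
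\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cubic}]
Write $z=z_f(\mu^N)=(u,W)$, where $u=h^N-\heq$ and $W=(I-\Pi)X$. By Lemma \ref{lem:PF}, the matrix $L=\Aeq-\Pi$ is stable. Also $(I-\Pi)\Aeq=\Aeq=L(I-\Pi)$. So while $|z|\le1$, equation \eqref{eq:sde} gives $dz=(Ng+O(1))dt+d\widetilde M$, where $\widetilde M$ obeys the same bounds as $M$ and
\[
g=\big(\theta(h^N),\ (I-\Pi)A(h^N)X\big)=\big(Ju+O(|u|^2),\ LW+O(|u|)\big).
\]

For a stable matrix $H$, the positive definite quadratic form $P_H(y)=\int_0^\infty|e^{sH}y|^2ds$ satisfies $\nabla P_H(y)\cdot Hy=-|y|^2$. Let $P(z)=mP_J(u)+P_L(W)$ with $m>0$. For a constant $C_0\ge1$ that does not depend on $m$,
\[
\nabla P(z)\cdot g\le-m(1-C_0|u|)|u|^2-|W|^2+C_0|u||W| .
\]
Take $m=1+C_0^2$ and any $0<\epsilon\le1/(2C_0)$. Then the right side is at most $-|z|^2/2$ for $|z|\le\epsilon$. The function $V=P^{3/2}$ is $C^2$ and homogeneous of degree $3$. Hence $\nabla V=O(|z|^2)$, $D^2V=O(|z|)$, and there is an $\eta>0$ such that
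\[
V(z)\ge\eta|z|^3\ \text{ for all }z,\qquad\nabla V(z)\cdot g\le-2\eta|z|^3\ \text{ when }|z|\le\epsilon .
\]

By hypothesis $z(0)\Rightarrow0$. After conditioning the initial state on an event whose probability tends to $1$, we may assume that $|z(0)|<\epsilon$, and then $\E V(z(0))\to0$. Let $\sigma=T\wedge\inf\{t:|z(t)|\ge\epsilon\}$. In It\^o's formula for $V(z(\sigma))$ the second order terms, including those from jumps, are at most $C\int_0^\sigma(|z(t-)|+1/N)\,d[\widetilde M]_t$. Under the expectation we may replace $[\widetilde M]$ by $\la\widetilde M\ra$. The slow drift contributes $O(|z|^2)\,dt$, and $|z|^2\le|z|$ before $\sigma$. Thus
\[
\E V(z(\sigma))\le\E V(z(0))+\E\int_0^\sigma\Big(-2\eta N|z|^3+C|z|+\frac CN\Big)dt .
\]
Since $\sup_{y\ge0}(Cy-\eta Ny^3)=O(N^{-1/2})$, we conclude that
\[
\eta\,\E\Big(|z(\sigma)|^3+N\int_0^\sigma|z|^3dt\Big)\le\E V(z(0))+O(TN^{-1/2})\longrightarrow0 .
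\]
So $|z(\sigma)|<\epsilon$ with probability tending to $1$. On this event $\sigma=T$ and $\sup_{t\le T}|z(t)|\le\epsilon$. As $\epsilon$ is arbitrarily small, both terms in the proposition tend to $0$.
\end{proof}

\subsection{An approximate solution to the partial differential equations}

We solve \eqref{eq:pde} to first order in $u=h-\heq$. Let $S$ be the Jacobian matrix of $h\mapsto A(h)^T\veq$ at $\heq$, and set
\[
K=\int_0^\infty e^{s\Aeq^T}S\,e^{sJ}\,ds,\qquad\ell(h)=\veq+Ku .
\]
The integral converges because $e^{s\Aeq}$ is bounded (Lemma \ref{lem:PF}) and $J$ is stable. Integrating the derivative of the integrand gives $\Aeq^TK+KJ=-S$. Therefore
\begin{equation}\label{eq:residual}
A(h)^T\ell(h)+K\theta(h)=(S+\Aeq^TK+KJ)u+O(|u|^2)=O(|u|^2).
\end{equation}
Fix $\delta>0$ such that $h$ and $\ell(h)$ have positive components for $|u|\le2\delta$. On this ball define
\[
\Lambda(h)=\frac{\ell(h)}{\ell(h)\cdot h},
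\]
and let $\Lambda=0$ elsewhere. Then $\Lambda(\heq)=\veq$, and $\Lambda(h)\cdot\mu$ is a probability measure whenever $|u|\le2\delta$.

\begin{lemma}\label{lem:key}
Let $f\in\D$ and $\phi(\mu)=\Lambda(h)\cdot\la f,\mu\ra$. Let $N>1/\delta$, let $\mu$ be a state with $|u|\le\delta$, and put $\bar f=f-\phi(\mu)$ and $z=z_f(\mu)$. Then $\Delta^\pm_j\phi=O(1/N)$ and
\begin{align}
\la f,\mu\ra&=\heq\,\phi(\mu)+O(|z|),\label{eq:k1}\\
\mathbf{A}^N\phi(\mu)&=\Lambda(h)\cdot a^N_{\bar f}+O\big(N|z|^3+|z|+1/N\big),\label{eq:k2}\\
\mathbf{Q}^N\phi(\mu)&=\sum_j\Lambda_j(h)^2\Big\la\bar f^{\,2},\ \sum_i\beta_{ij}(h)\mu_i+\rho_j(h)\mu_j\Big\ra+O\big(|z|+1/N\big).\label{eq:k3}
\end{align}
\end{lemma}

\begin{proof}
The functions $\bar f$ and $\bar f^{\,2}$ are combinations of $1,f,f^2\in\D$ with bounded coefficients, so the bounds below are uniform in $\mu$. Let $X=\la f,\mu\ra$, $W=(I-\Pi)X$ and
\[
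Y=\la\bar f,\mu\ra=\big(I-h\Lambda(h)^T\big)X .
\]
Then $\ell(h)\cdot Y=0$. The matrix $I-h\Lambda(h)^T$ annihilates $h$, and $X=W+(\veq\cdot X)(h-u)$. Hence $Y=O(|z|)$. This gives \eqref{eq:k1}, because $X-\heq\phi(\mu)=Y+u\,\phi(\mu)$.

Add or remove an individual of type $j$ at $x$. The new state $\mu'$ has density $h'=h\pm e_j/N$, and $\phi(\mu')-\phi(\mu)=\Lambda(h')\cdot\la\bar f,\mu'\ra$ since $\Lambda(h')\cdot h'=1$. Here $\la\bar f,\mu'\ra=Y\pm e_j\bar f(x)/N$ and $\ell(h')=\ell(h)\pm Ke_j/N$. Using $\ell(h)\cdot Y=0$ we obtain the exact formula
\begin{equation}\label{eq:jump}
\Delta_j^\pm\phi(x)=\pm\frac1N\,\frac{(Ke_j)\cdot Y+\ell_j(h')\bar f(x)}{\ell(h')\cdot h'} .
\end{equation}
In particular $N\Delta_j^\pm\phi=\pm\Lambda_j(h)\bar f+O(|z|+1/N)$ uniformly on $E$. Inserting this in \eqref{eq:var} and using \eqref{eq:lambda} proves \eqref{eq:k3}.

Next insert \eqref{eq:jump} in \eqref{eq:drift}. As $B_jf=B_j\bar f$,
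\[
\mathbf{A}^N\phi=\sum_j\Lambda_j(h)\la B_j\bar f,\mu_j\ra
+N\sum_{j,\pm}\pm\frac{\big((Ke_j)\cdot Y\big)\la1,\lambda_j^\pm\ra+\ell_j(h')\la\bar f,\lambda_j^\pm\ra}{\ell(h')\cdot h'} .
\]
By \eqref{eq:lambda}, $\la1,\lambda_j^\pm\ra=O(1)$ and $\la\bar f,\lambda_j^\pm\ra=O(|Y|+1/N)$. Since $h'-h=O(1/N)$, replacing $h'$ by $h$ therefore costs only $O(|z|+1/N)$. After this replacement, apply \eqref{eq:balance} to the functions $1$ and $\bar f$:
\begin{align*}
\mathbf{A}^N\phi&=\frac{K\big(N\theta(h)+a^N_1\big)\cdot Y+\ell(h)\cdot\big(NA(h)Y+a^N_{\bar f}\big)}{\ell(h)\cdot h}+O(|z|+1/N)\\
&=N\,\frac{\big(A(h)^T\ell(h)+K\theta(h)\big)\cdot Y}{\ell(h)\cdot h}+\Lambda(h)\cdot a^N_{\bar f}+O(|z|+1/N).
\end{align*}
By \eqref{eq:residual} the first term is $O(N|u|^2|Y|)=O(N|z|^3)$. This proves \eqref{eq:k2}.
\end{proof}

\subsection{Fleming-Viot convergence}

We use the following standard criterion \cite[Theorem VI.4.13 and Proposition VI.3.26]{JS}. A sequence of square integrable martingales starting at $0$ is $C$-tight if their predictable quadratic variations are $C$-tight and their jumps are bounded by constants tending to $0$.

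\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\mu^N(0)\Rightarrow\heq\nu_0$ for a random $\nu_0\in\mathcal{P}(E)$. We show that $\mu^N\Rightarrow\heq\nu$, where $\nu$ is the Fleming-Viot process started from $\nu_0$. Below, $o(1)$ stands for a process that tends to $0$ in probability, uniformly on bounded time intervals.

As before we may assume that $|h^N(0)-\heq|<\delta$. For $N>1/\delta$ let
\[
\tau_N=\inf\{t:|h^N(t)-\heq|\ge\delta\},\qquad
\nu^N(t)=\Lambda(h^N(t\wedge\tau_N))\cdot\mu^N(t\wedge\tau_N)\in\mathcal{P}(E).
\]
Then $\nu^N(0)\Rightarrow\nu_0$. By Proposition \ref{prop:cubic}, $h^N=\heq+o(1)$, and so $\tau_N\to\infty$ in probability. The same proposition and \eqref{eq:k1} give
\begin{equation}\label{eq:fused}
\la f,\mu^N\ra=\heq\la f,\nu^N\ra+o(1)
\end{equation}
for all $f\in\D$, and hence for all $f\in C(E)$.

Fix $f\in\D$, and let $M^N$ be the martingale part of $\la f,\nu^N\ra$. By Proposition \ref{prop:cubic}, the time integrals of the error terms in \eqref{eq:k2} and \eqref{eq:k3} are $o(1)$. In the main terms we replace $h^N$ by $\heq$, then $C^N_{ij}$ by $C_{ij}$, and then $\mu^N$ by $\heq\nu^N$. Each replacement costs $o(1)$, by continuity, Assumption \ref{ass:disp} and \eqref{eq:fused} respectively. Since $\sum_i\beta_{ij}(\heq)\he{i}=\rho_j(\heq)\he{j}$, the definitions of $G$, $\alpha$ and $\gamma$ give
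\begin{align}
\la f,\nu^N(t)\ra&=\la f,\nu^N(0)\ra+\int_0^t\big(\la Gf,\nu^N(s)\ra+\Cov_{\nu^N(s)}(\alpha,f)\big)ds+M^N(t)+o(1),\label{eq:mp1}\\
\la M^N\ra_t&=2\gamma\int_0^t\Cov_{\nu^N(s)}(f,f)\,ds+o(1).\label{eq:mp2}
\end{align}

The jumps of $M^N$ are $O(1/N)$, and by \eqref{eq:k3} the paths of $\la M^N\ra$ have a deterministic Lipschitz constant independent of $N$. So $M^N$ is $C$-tight. The integrand in \eqref{eq:mp1} is bounded, so $\la f,\nu^N\ra$ is $C$-tight as well. The space $\mathcal{P}(E)$ is compact, and countably many of the maps $\la f,\cdot\ra$, $f\in\D$, generate its topology. Hence $\nu^N$ is $C$-tight.

Let $\nu$ be the limit along a subsequence. By \eqref{eq:mp1} and \eqref{eq:mp2}, $M^N$ and $\la M^N\ra$ converge, jointly with $\nu^N$, to
\begin{align*}
M_f(t)&=\la f,\nu(t)\ra-\la f,\nu(0)\ra-\int_0^t\big(\la Gf,\nu(s)\ra+\Cov_{\nu(s)}(\alpha,f)\big)ds,\\
Q_f(t)&=2\gamma\int_0^t\Cov_{\nu(s)}(f,f)\,ds .
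\end{align*}
Burkholder's inequality and the bounds on $\la M^N\ra$ and on the jumps give $\sup_N\E M^N(t)^4<\infty$. The martingale property of $M^N$ and of $(M^N)^2-\la M^N\ra$ therefore passes to the limit. So $M_f$ is a continuous martingale in the filtration of $\nu$, with $\la M_f\ra=Q_f$. By polarization, the covariation of $M_f$ and $M_g$ is $2\gamma\int_0^t\Cov_{\nu(s)}(f,g)\,ds$. It\^o's formula for $\prod_k\la f_k,\nu\ra$ now shows that $\nu$ solves the martingale problem for $\mathbf{A}$, and $\nu(0)$ has the law of $\nu_0$. By uniqueness the whole sequence $\nu^N$ converges, and \eqref{eq:fused} gives $\mu^N\Rightarrow\heq\nu$.

In the general case, take $s_N$ from Proposition \ref{prop:initial}. The process $\mu^N(\cdot+s_N)$ follows the same dynamics, and its initial state converges to $\heq\Gamma(\mu(0))$. By the case just proved, $\mu^N(\cdot+s_N)\Rightarrow\heq\nu$ with $\nu$ as in the theorem. The limit has continuous paths and $0\le t_N-s_N\to0$, so a further shift by $t_N-s_N$ does not change it.
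\end{proof}

\appendix
\section{Appendix}

The two lemmas below are classical in nature. We include their proofs for completeness.

\begin{lemma}\label{lem:PF}
Under Assumption \ref{ass:eq} the following hold.
\begin{itemize}
\item[(A)] The vector $\heq$ is positive, and there is a unique vector $\veq$ with $\Aeq^T\veq=0$ and $\veq\cdot\heq=1$. It is positive too.
\item[(B)] The matrix $\Aeq-\Pi$ is stable, and $e^{s\Aeq}\to\Pi$ as $s\to\infty$.
\item[(C)] $\gamma>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $\Aeq$ is irreducible and nonnegative off the diagonal. By the Perron-Frobenius theorem \cite[Theorem 2.6]{Seneta}, it has an algebraically simple real eigenvalue $\lambda$ with positive left and right eigenvectors, and every other eigenvalue has real part less than $\lambda$. Multiplying $\Aeq\heq=0$ by the left eigenvector shows that $\lambda=0$. This gives (A). It also shows that $\Pi$ is the spectral projection for the eigenvalue $0$, which gives (B).

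If $\gamma=0$, then every $\rho_j$ vanishes at $\heq$. So does every $\beta_{ij}$, because $\theta(\heq)=0$. These nonnegative functions then have zero gradient at the interior point $\heq$. Hence $J=0$, which is not stable.
\end{proof}

\begin{lemma}\label{lem:flow}
For each $h\in\Ueq$ there is a $w(h)\in\R^q_+$ with $w(h)\cdot h=1$ such that $\Phi(h,s)\to\heq w(h)^T$ as $s\to\infty$. Consequently \eqref{eq:Gamma} holds with $\Gamma(\mu)=w(h)\cdot\mu$.
\end{lemma}

\begin{proof}
Since $J$ is stable, $\psi(h,s)$ converges to $\heq$ exponentially fast. So $\Xi(s)=A(\psi(h,s))-\Aeq$ is integrable on $[0,\infty)$. By variation of constants,
\[
\Phi(h,s)=e^{s\Aeq}+\int_0^se^{(s-r)\Aeq}\,\Xi(r)\Phi(h,r)\,dr .
\]
As $e^{s\Aeq}$ is bounded, Gronwall's inequality shows that $\Phi(h,\cdot)$ is bounded. By dominated convergence it tends to $\Pi\big(I+\int_0^\infty\Xi(r)\Phi(h,r)dr\big)$, which has the form $\heq w(h)^T$. The entries of $\Phi$ are nonnegative because $A$ is nonnegative off the diagonal, so $w(h)\in\R^q_+$. Finally $\Phi(h,s)h=\psi(h,s)\to\heq$ gives $w(h)\cdot h=1$.
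\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS}
M.~Andr\'e, F.~Foutel-Rodier, and E.~Schertzer.
\newblock Moments of density-dependent branching processes and their genealogy.
\newblock arXiv:2509.05231, 2025.

\bibitem{BFMT}
S.~Billiard, R.~Ferri\`ere, S.~M\'el\'eard, and V.~C. Tran.
\newblock Stochastic dynamics of adaptive trait and neutral marker driven by eco-evolutionary feedbacks.
\newblock {\em Journal of Mathematical Biology}, 71:1211--1242, 2015.

\bibitem{DPK}
M.~Dai~Pra and J.~Kern.
\newblock Multi-type logistic branching processes with selection: frequency process and genealogy for large carrying capacities.
\newblock arXiv:2507.12601, 2025.

\bibitem{EK}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov Processes: Characterization and Convergence}.
\newblock Wiley, New York, 1986.

\bibitem{EK93}
S.~N. Ethier and T.~G. Kurtz.
\newblock Fleming-Viot processes in population genetics.
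\newblock {\em SIAM Journal on Control and Optimization}, 31(2):345--386, 1993.

\bibitem{Forien}
R.~Forien.
\newblock Lambda-Fleming-Viot processes arising in logistic Bienaym\'e-Galton-Watson processes with a large carrying capacity.
\newblock Preprint, 2025.

\bibitem{FSTT}
R.~Forien, E.~Schertzer, Z.~Talyig\'as, and J.~Tourniaire.
\newblock Stochastic neutral fractions and the effective population size.
\newblock arXiv:2502.05062, 2025.

\bibitem{GN}
R.~Garrett and J.~E. Nava~Trejo.
\newblock Genealogies under logistic growth.
\newblock arXiv:2509.05217, 2025.

\bibitem{G}
A.~Gupta.
\newblock The Fleming-Viot limit of an interacting spatial population with fast density regulation.
\newblock {\em Electronic Journal of Probability}, 17(104):1--55, 2012. arXiv:1204.2909.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev.
\newblock {\em Limit Theorems for Stochastic Processes}.
\newblock Springer, Berlin, second edition, 2003.

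\bibitem{kat}
G.~S. Katzenberger.
\newblock Solutions of a stochastic differential equation forced onto a manifold by a large drift.
\newblock {\em The Annals of Probability}, 19(4):1587--1628, 1991.

\bibitem{Kushner}
H.~J. Kushner.
\newblock {\em Approximation and Weak Convergence Methods for Random Processes, with Applications to Stochastic Systems Theory}.
\newblock MIT Press, Cambridge, MA, 1984.

\bibitem{PR}
T.~L. Parsons and T.~Rogers.
\newblock Dimension reduction for stochastic dynamical systems forced onto a manifold by large drift: a constructive approach with examples from theoretical biology.
\newblock arXiv:1510.07031, 2015.

\bibitem{Seneta}
E.~Seneta.
\newblock {\em Non-negative Matrices and Markov Chains}.
\newblock Springer, New York, 2006.

\bibitem{Tough}
O.~Tough.
\newblock Scaling limit of the Fleming-Viot multicolor process.
\newblock {\em The Annals of Probability}, 51(6):2345--2386, 2023.

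\end{thebibliography}

\end{document}
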